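# Minimax sample size for causal inference in observational studies

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines, to first order and over all tests, the smallest sample with which an observational study can detect an average treatment effect. Liu, Yang and Li (2025) derived the sample size of one weighting test from the treatment proportion $r$, a Bhattacharyya overlap coefficient $\phi$, and a confounding coefficient $\rho$. Their formula assumes a logit-normal propensity score, homoscedastic errors and a constant effect, and it treats the propensity score as known. We remove these four conditions. For a constant effect, the minimax sample size equals that of the two-sample $z$-test multiplied by $(1-\rho^2)/\phi^2$, whatever the distribution of the propensity score. This is strictly below the earlier formula whenever $\phi<1$. For heterogeneous effects we obtain one further closed-form factor, and a sharp threshold beyond which no sample size suffices. Both results follow from a general formula for an arbitrary family of propensity score distributions. We assume a logistic propensity model with unknown coefficients, but no distributional conditions on the covariates and only second moments of the outcomes. The number of covariates may be $o(N/\log N)$, which is optimal up to the logarithm.

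## 1 Introduction

The size of a study has to be chosen before its data exist, so a useful sample size formula can depend on only a few summaries. In a randomized trial these are the effect size and the treatment proportion. An observational study must also pay for covariate adjustment. The design question is which summaries determine that cost, and how small the cost can be made.

Existing answers start from a chosen estimator. Shook-Sa and Hudgens (2022) use the design effect of inverse probability weights, and Austin (2021) approximates the variance inflation from the treatment prevalence and the c-statistic. Hong et al. (2026) align the calculation with the weighting estimator used in the analysis. The work closest to ours is Liu, Yang and Li (2025), who reduce the variance of the Hájek estimator to a function of $(r,\phi,\rho)$. Yang, Liu and Li (2026) extend that approach to time-to-event outcomes. These calculations do not say whether another test needs fewer units. The closed form of Liu et al. also depends on exponential moments of the logit propensity score, which are not determined by $(r,\phi)$ and are not controlled by a central limit theorem.

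In this paper we optimize over the test, and require its level and power to hold for every distribution compatible with the inputs. The resulting sample size has a simple closed form. The Bhattacharyya coefficient, which Liu et al. chose for computational convenience, turns out to be exactly the feature of the propensity score distribution that matters when the effect is constant. We also treat heterogeneous effects, which they examined by simulation.

Several ingredients have precedents. Optimal weights for a *given* conditional variance are due to Crump et al. (2006) and Li, Morgan and Zaslavsky (2018). The square-root weights that arise here belong to the Beta family of Zhao (2019). Kwon and Sun (2025) construct optimal intervals under a bound on the variance of the conditional effect in a homoscedastic Gaussian linear model. De Chaisemartin (2021) obtains capped minimax weights under a bound on the effects themselves. Our duality between weights and least favorable distributions is in the tradition of Donoho (1994) and Armstrong and Kolesár (2018). To eliminate the unknown propensity score we adapt conditioning on a sufficient statistic (Rosenbaum, 1984) or on an approximately sufficient one (Barber and Janson, 2022).

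## 2 Design inputs and the minimal sample size

We observe $N$ independent copies of $(X,Z,Y)$. Here $X\in\mathbb R^p$ has first coordinate 1 and $p\ge2$, the treatment $Z$ is binary, and $Y=Y(Z)$. Write
$$e=e(X)=\Pr(Z=1\mid X),\qquad g=\{e(1-e)\}^{1/2},\qquad \Delta=Y(1)-Y(0).$$
The treatment proportion is $r=\mathbb E(e)$. The overlap coefficient $\phi$ is the Bhattacharyya coefficient between the laws of $e$ in the two arms. By Bayes' rule,
$$\bar g:=\mathbb E(g)=\phi\{r(1-r)\}^{1/2}. \tag{1}$$

Liu et al. assume $e=\operatorname{expit}(W_e)$ with $W_e$ linear in $X$, and they put $S^2=\mathbb V\{Y(0)\}$, $\rho=\operatorname{cor}\{Y(0),W_e\}$ and $\tilde\tau=\tau/S$. For a one-sided test of level $\alpha$ and power $\beta$ at a constant effect $\tau$, their Theorem 2 gives $N=\widetilde V(z_{1-\alpha}+z_\beta)^2/\tilde\tau^2$, where
$$\widetilde V=2\{1+(\rho^2\sigma_e^2+1)\exp(\sigma_e^2/2)\cosh\mu_e\}. \tag{2}$$
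Here $\mu_e=\psi(a)-\psi(b)$ and $\sigma_e^2=\psi'(a)+\psi'(b)$, where $\psi$ is the digamma function and $\mathsf{Beta}(a,b)$ is the Beta law with the given $(r,\phi)$.

We now define the sample size without reference to an estimator. Fix $0<\alpha<1/2<\beta<1$, $S>0$, $|\rho|<1$, and $\lambda_0,\lambda_1\ge0$. Put $\sigma^2=(1-\rho^2)S^2$ and $\lambda=\lambda_0+\lambda_1$. Let $\mathcal F$ be a nonempty set of probability laws on $(0,1)$. For $j=0,1$, let $\mathcal P_j$ consist of all distributions satisfying the following conditions.

**(A1)** $Z$ is independent of $\{Y(0),Y(1)\}$ given $X$. Moreover $e=\operatorname{expit}(W_e)$ with $W_e=X'\theta$ for some $\theta\in\mathbb R^p$, and the law of $e$ belongs to $\mathcal F$.

**(A2)** $\mathbb E\{Y(0)-X'\gamma\}^2\le\sigma^2$ for some $\gamma\in\mathbb R^p$.

**(A3)** $\mathbb E(\Delta)=j\tau$ and $\operatorname{sd}(\Delta)\le\lambda_j\tau$.

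Condition (A2) is not a linear outcome model. It holds whenever $Y(0)$ has variance $S^2$ and correlation $\rho$ with $W_e$, as one sees by regressing $Y(0)$ on $(1,W_e)$. In (A3), $\lambda_0=0$ is the sharp null hypothesis, and $\lambda=0$ is the constant-effect model of Liu et al.

Let $N^*$ be the least $N$ for which some test, possibly randomized, rejects with probability at most $\alpha$ throughout $\mathcal P_0$ and at least $\beta$ throughout $\mathcal P_1$. Set $N^*=\infty$ if there is no such $N$. Large samples correspond to $\tilde\tau\to0$. In this limit $p$ may vary with $\tilde\tau$, and the other inputs stay fixed.

## 3 Sample size and power calculation

### 3.1 General distributions of propensity scores

For a law $F$ of $e$, define the *effective overlap*
$$\Omega(F)=\max_{0\le t\le1/2}\big\{\mathbb E(g\wedge t)-\lambda\operatorname{sd}(g\wedge t)\big\},\qquad \Omega(\mathcal F)=\inf_{F\in\mathcal F}\Omega(F). \tag{3}$$
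The first term is the signal retained by the tilting function $g\wedge t$. The second is the largest bias that heterogeneity can cause. The following dual description is proved in Appendix A.1.

**Lemma 1.** *$\Omega(F)$ is the minimum of $\mathbb E(gd)$ over functions $d=d(e)\ge0$ with $\mathbb E(d)=1$ and $\operatorname{sd}(d)\le\lambda$. The minimum is attained and is positive.*

**Theorem 1.** *(i) Suppose $\Omega(\mathcal F)>0$ and $p\,\tilde\tau^2\log(1/\tilde\tau)\to0$. Then*
$$N^*=\{1+o(1)\}\,\widetilde V^*\,\frac{(z_{1-\alpha}+z_\beta)^2}{\tilde\tau^2},\qquad \widetilde V^*=\frac{1-\rho^2}{\Omega(\mathcal F)^2}. \tag{4}$$
*(ii) If $\Omega(\mathcal F)=0$, then $N^*=\infty$ whenever $(1+\lambda^2)\tau^2<\sigma^2$.*

*The lower bounds hold for every $p\ge2$, even if the covariate distribution and the propensity score are known.*

Appendix A.2 proves the lower bounds, and Appendices A.3–A.4 prove the upper bound. Taking $\mathcal F=\{F\}$ covers any particular logit-normal or Beta distribution, at the cost of a one-dimensional maximization.

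### 3.2 Analytical formula for sample size calculation

Let $\mathcal F(r,\phi)$ be the set of all laws of $e$ with treatment proportion $r\in(0,1)$ and overlap coefficient $\phi\in(0,1]$. With $r_*=\min(r,1-r)$, define
$$q=\begin{cases}r_*+(1-r_*)\phi^2,&\text{if }\phi^2\ge r_*/(1-r_*),\\ 2\phi\{r(1-r)\}^{1/2},&\text{otherwise,}\end{cases}\qquad \kappa=\Big(\frac{1-q}{q}\Big)^{1/2}. \tag{5}$$

**Theorem 2.** *We have $\Omega\{\mathcal F(r,\phi)\}=\phi\{r(1-r)\}^{1/2}(1-\lambda\kappa)_+$. Hence, for $\mathcal F=\mathcal F(r,\phi)$ and $p\,\tilde\tau^2\log(1/\tilde\tau)\to0$, the following statements hold.*

*(i) If $\lambda\kappa<1$, the minimal sample size is (4) with*
$$\boxed{\ \widetilde V^*=\frac{1-\rho^2}{r(1-r)\,\phi^2\,(1-\lambda\kappa)^2}.\ } \tag{6}$$

*(ii) If $\lambda\kappa\ge1$, then $N^*=\infty$ for all sufficiently small $\tilde\tau$.*

*(iii) If $\lambda=0$, formula (6) also holds when $\mathcal F$ is any nonempty subset of $\mathcal F(r,\phi)$, including a single law.*

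The proof is in Appendix A.5. The next result, proved in Appendix A.6, compares the two formulas at the same inputs.

**Corollary 1.** *Let $\lambda=0$ and $\phi<1$. For every $r$ and $\rho$,*
$$\widetilde V^*\le\frac1{r(1-r)\phi^2}<\widetilde V.$$
*For fixed $r$ and $\phi\to0$, $\widetilde V^*$ is of order $\phi^{-2}$, whereas $\widetilde V\ge\exp(c_r\phi^{-2})$ for some $c_r>0$.*

**Remark 1.** The role of $\phi$ has a short explanation. Let $U$ be the residual in (A2). Weighting toward the population tilted by $h(X)$ estimates a constant effect with variance $\mathbb E(h^2U^2/g^2)/(\mathbb Eh)^2$. For $h=g$ this is $\mathbb E(U^2)/\bar g^2$, however the variance of $U$ is spread over the covariates. Conversely, the information about the effect in a normal model is $\mathbb E\{g^2/\mathbb V(U\mid X)\}$. This equals $\bar g^2/\sigma^2$ when $\mathbb V(U\mid X)$ is proportional to $g$.

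**Remark 2.** For $\lambda=0$, formula (6) remains sharp over $\mathcal F(r,\phi)$ if the errors are required to be homoscedastic and normal. Indeed, $\mathcal F(r,\phi)$ contains a law with constant $g$, and for it the least favorable errors in Appendix A.2 have constant variance. If one assumes both homoscedasticity and a particular law of $e$, overlap weights can replace $\bar g^2$ by the larger quantity $\mathbb E(g^2)$.

**Remark 3.** Formula (2) increases with $|\rho|$, but (6) decreases. The inflation in (2) is therefore a feature of the Hájek estimator, and $\rho=0$ is a safe default in (6). By (A2), one may also replace $\rho^2$ by the $R^2$ of the linear regression of $Y(0)$ on all covariates.

**Remark 4.** For binary outcomes, $\operatorname{sd}(\Delta)$ cannot be of order $\tau$ under the alternative. In that case the upper bound in (4) holds with $\operatorname{sd}(\Delta)$ in (A3) replaced by $\operatorname{sd}\{\mathbb E(\Delta\mid X)\}$; see Appendix A.4.

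### 3.3 Number of covariates

The condition on $p$ in Theorem 1 amounts to $p=o(N/\log N)$. It cannot be relaxed to $p=O(N)$.

**Proposition 1.** *Let $\mathcal F=\mathcal F(r,\phi)$ with $\phi<1$, and let $\lambda=0$. If $\liminf p\tilde\tau^2>0$, then $\liminf N^*\tilde\tau^2>\widetilde V^*(z_{1-\alpha}+z_\beta)^2$.*

The proof, in Appendix A.7, uses many small strata, a setting whose estimation rates were studied by Zeng et al. (2024).

## 4 Weighting procedures that attain the bound

With arbitrary covariates, the logistic maximum likelihood estimator need not exist. The following test avoids it by centering each treatment indicator at its average over assignments with almost the same sufficient statistic. The test does not use $\mathcal F$, so one procedure is optimal for all propensity score distributions.

**Algorithm 1.** *Input:* $\sigma,\tau,\lambda_0,\lambda_1$ and a critical value $\zeta$. Put $L=\lceil\log\{N/(p\log N)\}\rceil$ and $n=\lfloor N/(L+1)\rfloor$. Form disjoint blocks $0,1,\dots,L$ of $n$ units each. Let $[y]_L$ denote $y$ clipped to $[-L,L]$.

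1. On block 0, choose $\hat\theta$ and $\hat\gamma$ measurably to minimize, within $1/n$, the averages of $\{Z-\operatorname{expit}(X'\theta)\}^2$ and $[Y-X'\gamma]_L^2$. Let $\hat e$ and $\hat g$ be the fitted functions. Let $\hat t$ maximize the objective in (3) under the empirical law of $\hat g$ in block 0. Let $\hat s$ be the empirical standard deviation of $\hat g\wedge\hat t$.

2. With $j$ ranging over block 0, define
$$\mathcal C=\Big\{\sum_jc_j(1-2Z_j)X_j:\ c_j\ge0,\ \sum_jc_j\le p\Big\},\qquad \mathcal K=\mathcal C\cap(-\mathcal C),$$
$$u(x)=\mathbb 1(x\in\mathcal K)\,\frac{\hat g(x)\wedge\hat t}{\{\hat g(x)+1/L\}^2}.$$

3. In each remaining block, let $I$ be the set of units with $X_i\in\mathcal K$. Let the columns of $Q$ be an orthonormal basis for the column space of $(X_i')_{i\in I}$. For $z\in\{0,1\}^I$, put $T(z)=\lfloor N^4Q'z\rfloor$, rounding coordinatewise. For $i\in I$, let $\pi_i$ be the average of $z_i$ over all $z$ with $T(z)=T(Z_I)$.

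4. Summing over these units in blocks $1,\dots,L$, reject when
$$\mathcal S:=\frac1{\sqrt{nL}}\sum_iu(X_i)(Z_i-\pi_i)[Y_i-X_i'\hat\gamma]_L\ >\ \sqrt{nL}\,\lambda_0\tau\hat s+\sigma\zeta.$$

Algorithm 1 establishes the uniform guarantee, but we do not claim that it is computationally efficient. For a constant effect and a fixed regular design, a routine calculation suffices. Fit the logistic model by maximum likelihood and form $\hat A_i=(Z_i-\hat e_i)/\hat g_i$. Let $\hat\tau$ be the coefficient of $Z$ in the instrumental variable regression of $Y$ on $(Z,X)$ with instruments $(\hat A,X)$.

**Proposition 2.** *Fix a distribution satisfying (A1) and (A2), with $\Delta=\tau$, bounded $X$, and nonsingular $\mathbb E(XX')$. Then $\sqrt N(\hat\tau-\tau)$ is asymptotically normal with mean zero and variance at most $(1-\rho^2)S^2/\{r(1-r)\phi^2\}$.*

The proof is in Appendix A.8.

## 5 Numerical comparison

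The table evaluates (6) with $\lambda=0$ at the inputs reported by Liu et al. The first five rows come from their Table 1, and the last from their right heart catheterization example. The final column multiplies their $z$-test size by $(1-\rho^2)/\phi^2$ and rounds up. These entries are evaluations of a large-sample formula, not simulation results.

| $\phi$ | $\rho^2$ | $z$-test | Liu et al. | Formula (6) |
|---|---|---|---|---|
| 0.98 | 0.03 | 628 | 656 | 635 |
| 0.93 | 0.03 | 626 | 754 | 703 |
| 0.88 | 0.02 | 624 | 993 | 790 |
| 0.84 | 0.02 | 623 | 1290 | 866 |
| 0.81 | 0.02 | 622 | 1617 | 930 |
| 0.835 | 0.00 | 1567 | 3625 | 2248 |

Heterogeneity can be costly. At $r=1/2$ we have $q=\phi$, so for small effects a finite sample suffices exactly when $\phi>\lambda^2/(1+\lambda^2)$. Suppose the null is sharp and, under the alternative, the standard deviation of the effects may equal their mean. Then $\lambda=1$, and at $\phi=0.95$ the required size grows by a factor of about $1.68$.

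## 6 Discussion

The inputs $(r,\phi,\rho)$ determine the minimax sample size for a constant effect without assumptions on the shape of any distribution. One further input, $\lambda$, accounts for heterogeneity. The savings relative to (2) rely on (A3). Formula (2) is also derived for a constant effect, but the Hájek estimator remains consistent under unrestricted heterogeneity, whereas our weights target a tilted population.

Our results have three limitations. They are first-order statements as $\tilde\tau\to0$. They retain the logistic model; some such restriction is needed when both the propensity score and the outcome regression are unknown (Robins and Ritov, 1997). Finally, we have not settled the range of $p$ between $N/\log N$ and $N$.

## Appendix A. Proofs

Throughout, $z_+=z_{1-\alpha}+z_\beta$, and $\Phi$ is the standard normal distribution function.

### A.1 Proof of Lemma 1

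For every admissible $d$ and every $t$, the Cauchy–Schwarz inequality gives
$$\mathbb E(gd)\ge\mathbb E\{(g\wedge t)d\}\ge\mathbb E(g\wedge t)-\lambda\operatorname{sd}(g\wedge t).$$
It remains to find a pair $(d,t)$ with equality. If $\lambda=0$, take $d=1$ and $t=1/2$.

Let $\lambda>0$, and let $g_0$ be the essential infimum of $g$. For $t>g_0$, put $d_t=(t-g)_+/\mathbb E(t-g)_+$. The function $\operatorname{sd}(d_t)$ is continuous and tends to zero as $t\to\infty$.

Suppose $\operatorname{sd}(d_t)=\lambda$ for some $t$. Then $gd_t=(g\wedge t)d_t$, and $g\wedge t$ is a decreasing affine function of $d_t$. Both inequalities are therefore equalities. If $t>1/2$, replacing it by $1/2$ leaves $g\wedge t$ unchanged.

Otherwise $\operatorname{sd}(d_t)<\lambda$ for all $t>g_0$. Then $1=(\mathbb Ed_t)^2\le(1+\lambda^2)\Pr(g<t)$, so $\Pr(g=g_0)\ge(1+\lambda^2)^{-1}$. The function $d=\mathbb 1(g=g_0)/\Pr(g=g_0)$ is admissible and gives equality with $t=g_0$.

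The minimum is positive because $g>0$. ∎

### A.2 Proof of the lower bounds in Theorem 1

**Lemma 2.** *Suppose $(X_i,Z_i)_{i\le N}$ has the same law under two hypotheses. Given these variables, suppose the outcomes are independent and normal, with the same variances under both hypotheses. Let $\Lambda$ be the sum of the squared standardized differences of their means, with $0/0=0$. Then, for every $a>0$, a level-$\alpha$ test has power at most $\Phi(a-z_{1-\alpha})+\Pr(\Lambda>a^2)$.*

*Proof.* If the conditional size is $x$, the Neyman–Pearson lemma bounds the conditional power by $\Phi\{\sqrt\Lambda+\Phi^{-1}(x)\}$. The function $x\mapsto\Phi\{a+\Phi^{-1}(x)\}$ is increasing and concave. Apply Jensen's inequality. ∎

Fix $F\in\mathcal F$. It is realized by $X=(1,W_e,0,\dots,0)'$, and any other design with this propensity law would do. Take the minimizer $d$ from Lemma 1, and put
$$\Delta_0=\frac{\lambda_0}{\lambda}\tau(1-d),\qquad \Delta_1=\Delta_0+\tau d=\tau\Big\{1+\frac{\lambda_1}{\lambda}(d-1)\Big\}.$$
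When $\lambda=0$, read these as $\Delta_0=0$ and $\Delta_1=\tau$. Let $s^2=\sigma^2-(1+\lambda^2)\tau^2>0$. Under hypothesis $j$, generate
$$Y(z)=a_0W_e+(z-e)\Delta_j+s\Big\{\frac{gd}{\Omega(F)}\Big\}^{1/2}\epsilon, \tag{7}$$
where $a_0$ is any constant and $\epsilon\sim\mathsf N(0,1)$ is independent of $(X,Z)$.

Conditions (A1) and (A3) hold by construction. Condition (A2) holds because
$$\mathbb E\{Y(0)-a_0W_e\}^2\le\mathbb E(\Delta_j^2)+s^2\le\sigma^2.$$
If $0<\mathbb V(W_e)<\infty$, we may take $a_0=\rho S/\operatorname{sd}(W_e)$. The variance of $Y(0)$ and its correlation with $W_e$ then tend to $S^2$ and $\rho$.

For these two distributions,
$$\Lambda=\frac{\tau^2}{s^2}\sum_{i=1}^N\frac{\Omega(F)(Z_i-e_i)^2d_i}{g_i},$$
and each summand has mean $\Omega(F)\mathbb E(gd)=\Omega(F)^2$.

For part (i), let $0<c<z_+^2/\Omega(\mathcal F)^2$, and choose $F$ with $c\,\Omega(F)^2<z_+^2$. At $N=\lfloor c\sigma^2/\tau^2\rfloor$, the law of large numbers gives $\Lambda\to c\,\Omega(F)^2$ in probability. By Lemma 2, the power is eventually below $\beta$. Smaller samples do no better, since a test can discard data. Hence $\liminf N^*\tau^2/\sigma^2\ge z_+^2/\Omega(\mathcal F)^2$.

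For part (ii), fix $N$ and $\tau$. We can make $\mathbb E(\Lambda)=N\tau^2\Omega(F)^2/s^2$ arbitrarily small by the choice of $F$. Lemma 2 and Markov's inequality then show that the worst-case power is at most $\alpha$. ∎

### A.3 Properties of the first block

Fix $c>z_+^2/\Omega(\mathcal F)^2$, let $N=\lceil c\sigma^2/\tau^2\rceil$, and choose $\zeta$ with
$$z_{1-\alpha}<\zeta<\sqrt c\,\Omega(\mathcal F)-z_\beta. \tag{8}$$
The condition on $p$ gives $L\to\infty$, $L=O(\log N)$ and $nL/N\to1$. Call a sequence *negligible* if it is $O(L^{-k})$ for every $k$. Every positive power of $p\log N/n$ is negligible, because $p\log N/N\le\exp(1-L)$.

Our first lemma bounds the true logit on $\mathcal K$ without any assumption on the covariates. Its proof combines a coordinate replacement argument, familiar from the comparison of random orientations with random subgraphs (McDiarmid, 1981; Kozma and Moran, 2013), with a maximum-volume basis (Awerbuch and Kleinberg, 2008).

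**Lemma 3.** *With probability at least $1-1/N$, we have $|x'\theta|\le2p\log N$ for all $x\in\mathcal K$. If $X_0$ is an independent copy of $X$, then*
$$\mathbb E\{g(X_0)^2\,\mathbb 1(X_0\notin\mathcal K)\}\le\frac{2p}{n+1}.$$

*Proof.* Under the logistic model, $\Pr\{(1-2Z)X'\theta>t\}\le\exp(-t)$ for $t>0$. Take $t=2\log N$ and use a union bound over block 0. Outside an event of probability $1/N$, this gives $x'\theta\le2p\log N$ on $\mathcal C$, and the first claim follows.

For the second claim, label block 0 as $1,\dots,n$, condition on $X_0,\dots,X_n$, and put $b_j=\min(e_j,1-e_j)$. Call sets $B_1,\dots,B_n\subset\mathbb R$ *feasible* if
$$X_0=\sum_{j=1}^nc_jX_j\quad\text{for some }c_j\in B_j\text{ with }\sum_j|c_j|\le p.$$
Thus $X_0\in\mathcal C$ exactly when the half-lines $B_j=(1-2Z_j)[0,\infty)$ are feasible.

Independently *mark* each index $j=0,\dots,n$ with probability $b_j$. For $j=1,\dots,n$ in turn, replace the half-line by $\mathbb R$ if $j$ is marked, and by $\{0\}$ otherwise. No replacement increases the probability of feasibility. To see this, fix all the other sets and consider three cases.

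- If $B_j=\{0\}$ is feasible, the probabilities before and after are both one.
- If $B_j=\mathbb R$ is infeasible, both are zero.
- Otherwise at least one half-line is feasible. The probability is then at least $b_j$ before the replacement and exactly $b_j$ after it.

Call an index *exceptional* if it is marked and its vector is not a combination of the other marked vectors with coefficients of $\ell_1$ norm at most $p$. We have shown that
$$\mathbb E\{b_0\mathbb 1(X_0\notin\mathcal C)\}\le\Pr(0\text{ is exceptional}).$$
Among the marked vectors, choose a basis of their span with maximal volume. By Cramer's rule, every other marked vector has coefficients in $[-1,1]$ in this basis. Hence at most $p$ indices are exceptional. By exchangeability, the probability above is at most $p/(n+1)$.

The same argument applies to $-X_0$, and $g(X_0)^2\le b_0$. ∎

From now on, expectations of functions of a single unit are conditional on block 0. Put
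$$h=g\wedge\hat t,\qquad R(z)=[Y(z)-X'\hat\gamma]_L,\qquad G=\{|g-\hat g|\le1/L\}.$$

**Lemma 4.** *Uniformly over $\mathcal P_0\cup\mathcal P_1$, there is an event for block 0, of probability $1-o(1)$, on which the first conclusion of Lemma 3 and the following statements hold.*

*(a) $0\le u\le L$, $ug\le1$ on $G$, $\Pr(G^c)$ is negligible, and $\|ug^2-h\|_2=o(1)$.*

*(b) $\|R(z)\|_2\le\sigma+o(1)$ for $z=0,1$.*

*(c) $\hat s=\operatorname{sd}(h)+o(1)$, and $\mathbb E(h)-\lambda\operatorname{sd}(h)\ge\Omega(\mathcal F)-o(1)$.*

*Proof.* Let $D$ be the largest difference between the empirical probability in block 0 and the true probability of a half-space in the variables $(X,Y,(1-2Z)X)$. A class of sets of VC dimension $v$ has expected uniform deviation at most $C(v/n)^{1/2}$, for a universal constant $C$ (Vershynin, 2018, Theorem 8.3.23). Here $v=O(p)$. By Markov's inequality and Lemma 3, with probability $1-o(1)$ both $D$ and $\mathbb E\{g^2\mathbb 1(X\notin\mathcal K)\}$ are at most $(p/n)^{1/4}$. We work on this event, and we bound deviations of averages by integrating over superlevel sets.

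(a) We have $|Z-\operatorname{expit}(X'\theta)|=\operatorname{expit}\{(1-2Z)X'\theta\}$, so the first loss in Algorithm 1 has half-spaces as superlevel sets. Therefore $\|\hat e-e\|_2^2\le2D+1/n$. Since $|\hat g-g|\le|\hat e-e|^{1/2}$, both $\mathbb E|\hat g-g|$ and $\Pr(G^c)$ are negligible.

The inequality $u\le(\hat g+1/L)^{-1}$ gives $u\le L$, and $ug\le1$ on $G$. On $G\cap\{X\in\mathcal K\}$, the ratio $a=g/(\hat g+1/L)$ lies in $[0,1]$, and
$$0\le(\hat g\wedge\hat t)-ug^2=(\hat g\wedge\hat t)(1-a^2)\le2(\hat g+1/L-g)\le4/L.$$
Thus $|ug^2-h|\le5/L$ there. Outside $\mathcal K$ the difference is at most $g$, and on $G^c$ it is at most $L$. The last two regions make negligible contributions to the $L_2$ norm.

(b) The second loss is bounded by $L^2$, and each of its superlevel sets is a disjoint union of two half-spaces. Comparison with the vector $\gamma$ in (A2) gives
$$\mathbb E[Y-X'\hat\gamma]_L^2\le(\sigma+\|\Delta\|_2)^2+4L^2D+1/n.$$
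Also $|R(z)-[Y-X'\hat\gamma]_L|\le|\Delta|$, and $\|\Delta\|_2\to0$.

(c) The superlevel sets of $\hat g\wedge t$ are slabs. For $k=1,2$, the empirical mean of $(\hat g\wedge t)^k$ is therefore within $2D+\mathbb E|\hat g-g|$ of $\mathbb E(g\wedge t)^k$, uniformly in $t$. So the empirical mean and standard deviation converge uniformly in $t$, which proves both claims. ∎

### A.4 Proof of the upper bound in Theorem 1

Consider an arbitrary sequence of distributions in $\mathcal P_0$, or in $\mathcal P_1$. Condition on a realization of block 0 in the event of Lemma 4. Write $u_i=u(X_i)$. Sums below run over the units retained in Step 3; all other units have $u_i=0$.

**Clipping.** Put $\Delta^*=R(1)-R(0)$, $\delta=\mathbb E(\Delta\mid X)$ and $\delta^*=\mathbb E(\Delta^*\mid X)$. The variable $\Delta^*$ lies between $0$ and $\Delta$. It equals $\Delta$ unless $|R(0)|=L$ or $|R(1)|=L$, an event of probability $O(L^{-2})$ by Lemma 4(b). Since $\|\Delta\|_2=O(\tau)$, the Cauchy–Schwarz inequality gives $\mathbb E|\Delta^*-\Delta|=O(\tau/L)$. We use only the following consequences:
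$$\|\Delta^*\|_2=O(\tau^{1/2}),\qquad \|\delta^*\|_2=O(\tau),\qquad \|\delta^*-\delta\|_1=o(\tau). \tag{9}$$

**Conditioning within a block.** Let $\mathcal G$ be generated by the covariates and potential outcomes of one block. Given $\mathcal G$, the $Z_i$ are independent with means $e_i$. Hence $\Pr(Z_I=z\mid\mathcal G)$ is proportional to $\exp(w'z)$, where $w=(X_i'\theta)_{i\in I}$.

The vector $w$ lies in the column space of $Q$. By Lemma 3, $\|w\|\le2p\sqrt n\log N\le N^{3/2}$ for large $N$. If $T(z)=T(\tilde z)$, then
$$|w'(z-\tilde z)|\le\|w\|\,\|Q'(z-\tilde z)\|\le N^{3/2}\sqrt p\,N^{-4}\le N^{-2}.$$
The law of $Z_I$ given $T=T(Z_I)$ and $\mathcal G$ is thus within a factor $\exp(\pm N^{-2})$ of uniform. Consequently $\bar\pi_i=\mathbb E(Z_i\mid T,\mathcal G)$ satisfies $|\pi_i-\bar\pi_i|\le2N^{-2}$. Note that $\bar\pi_i$ depends only on covariates and treatments.

The statistic $T$ takes at most $(2N^{9/2}+2)^p\le N^{5p}$ values. Let $\mathsf I$ denote mutual information under the conditional law given $\mathcal G$. Pinsker's inequality and the independence of the $Z_i$ give
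$$\sum_{i\in I}\mathbb E\{(\bar\pi_i-e_i)^2\mid\mathcal G\}\le\frac12\sum_{i\in I}\mathsf I(Z_i;T)\le\frac12\mathsf I(Z_I;T)\le\frac52\,p\log N. \tag{10}$$

Replacing $\pi_i$ by $\bar\pi_i$ changes $\mathcal S$ by at most $2L^2N^{-3/2}$. The observed clipped residual is $R_i(0)+Z_i\Delta_i^*$. Therefore
$$\mathcal S=\frac1{\sqrt L}\sum_{k=1}^LM_k+\frac1{\sqrt{nL}}\sum_iu_iZ_i(1-\bar\pi_i)\Delta_i^*+o(1), \tag{11}$$
where $M_k=n^{-1/2}\sum_{i\in\text{block }k}u_i(Z_i-\bar\pi_i)R_i(0)$.

**The noise term.** Define $M_k^0$ as $M_k$ with $e_i$ in place of $\bar\pi_i$. Then $M_k=M_k^0-\mathbb E(M_k^0\mid T,\mathcal G)$. Hence the $M_k$ are independent and identically distributed with mean zero, and Lemma 4 gives
$$\mathbb E(M_k^2)\le\mathbb E\{(M_k^0)^2\}=\mathbb E\{u^2g^2R(0)^2\}\le\mathbb E\{R(0)^2\}+L^4\Pr(G^c)\le\sigma^2+o(1).$$
The summands of $M_k^0$ are independent, centered, and bounded by $L^2$ before scaling. By conditional Jensen's inequality,
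$$\mathbb E(M_k^4)\le16\,\mathbb E\{(M_k^0)^4\}\le16\big[3\{\sigma^2+o(1)\}^2+L^8/n\big]=O(1).$$
Let $\mathcal M=L^{-1/2}\sum_kM_k$. By Lyapunov's theorem, every subsequence has a further subsequence along which $\mathcal M$ converges to $\mathsf N(0,v)$ for some $v\in[0,\sigma^2]$. The case $v=0$ follows from Chebyshev's inequality. In particular, for $x>0$,
$$\limsup\Pr(\pm\mathcal M\ge\sigma x)\le1-\Phi(x). \tag{12}$$

**The signal term.** We simplify the second sum in (11) in three steps, using (9).

First replace $\Delta_i^*$ by $\delta^*(X_i)$. Given all covariates and treatments, the differences are independent and centered. The error therefore has second moment at most $L^2\|\Delta^*\|_2^2=o(1)$.

Next replace $\bar\pi_i$ by $e_i$. By (10) and Cauchy–Schwarz, the expected absolute error is at most
$$\sqrt{nL}\,L\,\|\delta^*\|_2\Big(\frac{5p\log N}{2n}\Big)^{1/2}=o(1).$$

What remains is a sum of independent terms, with variance at most $L^2\|\delta^*\|_2^2=o(1)$ and mean $\sqrt{nL}\,\mathbb E(ug^2\delta^*)$. By Lemma 4(a) and (9), $\mathbb E(ug^2\delta^*)=\mathbb E(h\delta)+o(\tau)$. Since $\sqrt{nL}\,\tau\to\sigma\sqrt c$,
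$$\mathcal S=\mathcal M+\sqrt{nL}\,\mathbb E(h\delta)+o_P(1).$$

**Level and power.** Under $\mathcal P_0$, we have $\mathbb E(h\delta)\le\lambda_0\tau\operatorname{sd}(h)$. Lemma 4(c) gives
$$\mathcal S-\sqrt{nL}\,\lambda_0\tau\hat s\le\mathcal M+o_P(1).$$
By (12) and (8), the limiting size is at most $1-\Phi(\zeta)<\alpha$.

Under $\mathcal P_1$, we have $\mathbb E(h\delta)\ge\tau\{\mathbb E(h)-\lambda_1\operatorname{sd}(h)\}$. Lemma 4(c) gives
$$\mathcal S-\sqrt{nL}\,\lambda_0\tau\hat s\ge\mathcal M+\sigma\sqrt c\,\Omega(\mathcal F)+o_P(1).$$
The limiting power is at least $\Phi\{\sqrt c\,\Omega(\mathcal F)-\zeta\}>\beta$.

The sequences of distributions and of first blocks were arbitrary, so both bounds hold uniformly. Hence $N^*\le\lceil c\sigma^2/\tau^2\rceil$ for all small $\tau$. Letting $c$ decrease to $z_+^2/\Omega(\mathcal F)^2$ proves (4). ∎

**Binary outcomes.** The observed law does not depend on how $Y(0)$ and $Y(1)$ are coupled given $X$. Choose the monotone coupling, for which $\mathbb E(\Delta^2)=\mathbb E|\delta|=O(\tau)$. Lemma 4 used only $\|\Delta\|_2\to0$, so it still holds. Moreover $\Delta^*=\iota(X)\Delta$, where
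$$\iota(X)=[1-X'\hat\gamma]_L-[-X'\hat\gamma]_L\in[0,1].$$
If $\iota(X)\ne1$, then $|R(0)|\ge L-2$, which has probability $O(L^{-2})$. Since $\delta^*=\iota\delta$ and $\|\delta\|_2=O(\tau)$, all of (9) holds. The rest of the proof is unchanged, which establishes Remark 4.

### A.5 Proof of Theorem 2

By the symmetry $e\mapsto1-e$, assume $r\le1/2$. We first show that every law in $\mathcal F(r,\phi)$ satisfies
$$\mathbb E(g^2)\le\bar g^2/q. \tag{13}$$
The two cases of (5) are $\bar g\ge r$ and $\bar g<r$. In the second, $q=2\bar g$, and (13) follows from $g^2\le g/2$.

In the first case, put $s_0=\bar g/r\ge1$ and $k(s)=s^2/(1+s^2)$. For $s\ge0$,
$$k(s_0)+k'(s_0)(s-s_0)-k(s)=\frac{(s-s_0)^2(2ss_0+s_0^2-1)}{(1+s^2)(1+s_0^2)^2}\ge0.$$
Substitute $s=\{(1-e)/e\}^{1/2}$, so that $es=g$ and $ek(s)=g^2$. Multiply by $e$ and take expectations. The linear term vanishes because $\bar g=rs_0$. This leaves
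$$\mathbb E(g^2)\le rk(s_0)=\frac{\bar g^2}{r+(1-r)\phi^2},$$
which is (13).

Thus $\operatorname{sd}(g)\le\kappa\bar g$. Taking $t=1/2$ and $t=0$ in (3) gives $\Omega(F)\ge\bar g(1-\lambda\kappa)_+$.

We now show that this bound is sharp. If $\phi=1$, then $e\equiv r$, $\kappa=0$ and $\Omega=\bar g$. Let $\phi<1$. A law belongs to $\mathcal F(r,\phi)$ exactly when it gives the point $v(e)=(e,g)$ the barycenter $(r,\bar g)$. These points lie on a semicircle, and $(r,\bar g)$ is interior to the half-disc.

- If $\bar g\ge r$, the barycenter lies on the chord from $v(0)$ to $v(r/q)$, with weight $q$ on the latter point. Replace $v(0)$ by $v(\varepsilon)$, and use the chord from $v(\varepsilon)$ through $(r,\bar g)$.
- If $\bar g<r$, the barycenter is interior to the triangle with vertices $v(0),v(1/2),v(1)$, with weights $1-r-\bar g$, $q$ and $r-\bar g$. Replace the outer vertices by $v(\varepsilon)$ and $v(1-\varepsilon)$.

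For small $\varepsilon>0$, either construction gives a law $F_\varepsilon\in\mathcal F(r,\phi)$. It has an atom $O$ of mass $q_\varepsilon\to q$ on which $g\to\bar g/q$, while $g\to0$ off $O$. Put $\kappa_\varepsilon=(1/q_\varepsilon-1)^{1/2}$ and
$$d=1-\min(\lambda,1/\kappa_\varepsilon)\,\frac{\mathbb 1_O-q_\varepsilon}{\{q_\varepsilon(1-q_\varepsilon)\}^{1/2}}.$$
This function is admissible in Lemma 1, stays bounded as $\varepsilon\to0$, and equals $(1-\lambda\kappa_\varepsilon)_+$ on $O$. Hence
$$\Omega(F_\varepsilon)\le\mathbb E(gd)\to\bar g(1-\lambda\kappa)_+.$$

Parts (i) and (ii) now follow from Theorem 1. For part (iii), note that $\Omega(F)=\mathbb E(g)=\bar g$ for every $F\in\mathcal F(r,\phi)$ when $\lambda=0$. ∎

### A.6 Proof of Corollary 1

We use the classical inequalities, valid for $x>0$,
$$\log x-\frac1{2x}-\frac1{12x^2}<\psi(x)<\log x-\frac1{2x},\qquad \psi'(x)>\frac1x+\frac1{2x^2}.$$
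They give $\psi(x)+\psi'(x)/2>\log x$ and $-\psi(x)+\psi'(x)/2>-\log x+1/x$. Let $B=2+a/b+b/a=1/\{r(1-r)\}$. By (2) and Jensen's inequality,
$$\widetilde V>2+\frac ab\exp\Big(\frac1b\Big)+\frac ba\exp\Big(\frac1a\Big)\ge B\exp\Big\{\frac{a^3+b^3}{ab(a+b)^2}\Big\}\ge B\exp\Big(\frac1{4a}+\frac1{4b}\Big).$$

For the Beta law, (1) gives $\phi^{-2}=m(a)m(b)$, where $m(x)=x\Gamma(x)^2/\Gamma(x+1/2)^2$. The integral representation of $\psi$ yields
$$-(\log m)'(x)=\int_0^\infty\exp(-xt)\tanh(t/4)\,dt\le\frac1{4x^2}.$$
Since $m(x)\to1$ as $x\to\infty$, we obtain $m(x)\le\exp\{1/(4x)\}$. Therefore $\widetilde V>B\phi^{-2}\ge\widetilde V^*$.

As $\phi\to0$ with $r$ fixed, $a$ and $b$ tend to zero in a fixed ratio, and $\phi\sim\pi\sqrt{ab}$. The last claim follows from $\widetilde V\ge\exp(\sigma_e^2/2)$ and $\sigma_e^2>1/(2a^2)$. ∎

### A.7 Proof of Proposition 1

Choose $\varepsilon\in(0,1/2)$ with $\varepsilon(1-\varepsilon)=\bar g^2$, and put $a=1/2-\varepsilon$. Since $\phi<1$, we have $\varepsilon<r<1-\varepsilon$. Let $F$ be the law on $\{\varepsilon,1-\varepsilon\}$ with mean $r$, so that $F\in\mathcal F(r,\phi)$. Let $m$ be twice the smaller of its two masses. By assumption, there is a fixed $b>0$ such that $J=\lfloor b\sigma^2/\tau^2\rfloor\le p-2$ for all small $\tau$.

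Let $X=(1,U_0,\dots,U_J,0,\dots,0)'$, with exactly one nonzero $U_j$. For $1\le j\le J$, a unit belongs to stratum $j$ with probability $m/J$, and then $U_j=\pm1$ with equal probabilities. Otherwise $U_0=1$. For $\xi\in\{-1,1\}^J$, put $e=1/2+a\xi_jU_j$ in stratum $j$. When $U_0=1$, let $e$ be the more probable value under $F$. Every $\xi$ gives a logistic model with propensity law $F$.

With $s^2=\sigma^2-\tau^2$, take $Y(z)=s\epsilon$ under the null and $Y(z)=(z-e)\tau+s\epsilon$ under the alternative, where $\epsilon$ is independent standard normal noise. Give $\xi$ the uniform prior under both hypotheses, and let $N=\lfloor c\sigma^2/\tau^2\rfloor$.

Given all covariates and treatments, the $\xi_j$ are independent. Write $\bar\xi_j$ and $\bar e_i$ for posterior means, and $n_j$ for the stratum sizes. Compare the conditional law of the outcomes under the alternative with $\mathsf N\{\tau(Z-\bar e),s^2I\}$. If $\xi'$ is an independent posterior draw, the chi-squared divergence satisfies
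$$1+\chi^2=\prod_j\mathbb E\exp\Big\{\frac{\tau^2a^2n_j}{s^2}(\xi_j-\bar\xi_j)(\xi_j'-\bar\xi_j)\Big\}\le\exp\Big(\frac{8\tau^4}{s^4}\sum_jn_j^2\Big),$$
by Hoeffding's lemma. Since $\mathbb E\sum_jn_j^2\le N+N^2/J=O(N)$, the total variation distance tends to zero. Up to $o(1)$, we may therefore apply Lemma 2 with $\Lambda=(\tau/s)^2\sum_i(Z_i-\bar e_i)^2$.

Conditioning on all covariates and treatments,
$$\sum_i(Z_i-\bar e_i)^2=\mathbb E\Big\{\sum_i(Z_i-e_i)^2\,\Big|\,X,Z\Big\}-\sum_i\mathbb V(e_i\mid X,Z).$$
The first term is $N\bar g^2+o_P(N)$, by the law of large numbers in $L_1$ and conditional Jensen's inequality. A unit that is alone in its stratum contributes $4a^2\bar g^2$ to the second term. The number of such units has mean $Nm(1-m/J)^{N-1}$, and its variance is $O(N)$ by the Efron–Stein inequality. Hence
$$\Lambda\le c\,\bar g^2\{1-4a^2m\exp(-mc/b)\}+o_P(1).$$
The constant on the right is below $z_+^2$ for some $c>z_+^2/\bar g^2$. At that $c$, Lemma 2 shows that power $\beta$ is eventually unattainable. ∎

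### A.8 Proof of Proposition 2

Let $U$ be the population residual from regressing $Y(0)$ on $X$, so that $\mathbb E(U^2)\le\sigma^2$. Put $A=(Z-e)/g$. Then
$$\mathbb E(A\mid X,U)=0,\qquad \mathbb E(A^2\mid X,U)=1,\qquad \mathbb E(AZ)=\bar g.$$
Let $\hat U$ and $\hat Z^\perp$ be the sample residuals of $Y(0)$ and $Z$ on $X$, and let $\mathbb P_N$ denote the sample mean. Then
$$\hat\tau-\tau=\frac{\mathbb P_N(\hat A\hat U)}{\mathbb P_N(\hat A\hat Z^\perp)}.$$

The assumptions ensure that the logistic and least squares coefficients have their usual root-$N$ expansions. Since $\mathbb P_N(\hat AX)\to0$ in probability, the denominator converges to $\bar g$, and the numerator is $\mathbb P_N(\hat AU)+o_P(N^{-1/2})$.

Let $\ell=(Z-e)X$ be the logistic score. Differentiating $\mathbb E_\theta(A_\theta U)=0$, with the law of $(X,U)$ fixed, gives $\mathbb E(U\,\partial_\theta A)=-\mathbb E(AU\ell)$. A Taylor expansion now shows that the numerator equals
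$$\mathbb P_N\big[AU-\mathbb E(AU\ell')\{\mathbb E(\ell\ell')\}^{-1}\ell\big]+o_P(N^{-1/2}).$$
The summand is the residual from projecting $AU$ on $\ell$. It has mean zero and variance at most $\mathbb E(A^2U^2)=\mathbb E(U^2)\le\sigma^2$. The central limit theorem and (1) complete the proof. ∎
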